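\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Free subgroups of one relator groups with torsion and of groups
whose relators are proper powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in a one relator group with torsion, a subgroup is free if it
has trivial intersection with the subgroup generated by the elements of finite
order. This answers a question of Moldavanskii (Kourovka Notebook, Problem
11.63). The same is true in any group whose relators are all $p$th
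powers for a fixed prime $p$, and there is a version for quotients of free
products. For relators with unrelated exponents the statement can fail, but
we prove it for finite staggered presentations and more generally for
reducible ones.
\end{abstract}

\section{Introduction}
By a theorem of Karrass, Magnus and Solitar \cite{kms}, a one relator group
has torsion exactly when it is of the form $G=\langle X\,|\,w^n\rangle$ with
$n\geq 2$, where $w$ is a non trivial word which we may take not to be a proper
power. Every element of finite order is then conjugate to a power of $w$.
Thus these elements generate the normal closure $N$ of $w$, and $G/N$ is the
torsion free one relator group $\langle X\,|\,w\rangle$. The subgroups lying
inside $N$ are understood, because $N$ is a free product of
cyclic groups \cite{fks}. At the other extreme are the subgroups which meet
$N$ trivially, and so appear in both $G$ and $G/N$. In 1990 Moldavanskii asked
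in \cite{kou} Problem 11.63 whether all of these are free.

It is noted with the problem that the answer is yes if $G/N$ has non trivial
centre or satisfies a non trivial law, and we are not aware of other cases
in the literature. A great deal is now known about $G$: it is word hyperbolic
by Newman's spelling theorem \cite{new}, residually finite \cite{wis},
coherent \cite{lw} and virtually free by cyclic \cite{kl}. However these
results do not say which subgroups are free. Nor can one expect much help from
the quotient $G/N$, which is an arbitrary torsion free one relator group.

Here we answer the question positively, with no finiteness assumption on the
subgroup. In Section 2 we restate it as a question about which subgroups of
a quotient can be lifted, which allows us to replace $N$ by an elementary
abelian $p$-group. In Section 3 we take any quotient $\Gamma/R$ of a free
product and show in Theorem \ref{tree} that a subgroup which lifts to
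$\Gamma/R^p[R,R]$ acts on a tree with finite edge stabilisers, where each
vertex stabiliser is virtually contained in a conjugate of the image of a
factor. The idea is that a path running $p$ times round a loop is zero as a
chain modulo $p$. As a result a lift provides a derivation into a
free module, and the almost stability theorem of Dicks and Dunwoody turns
this into a tree.

Our derivation is the Fox derivative \cite{fox}, adapted to free
products. When $\Gamma$ is free, Theorem \ref{tree} is a close relative of
Higman's result \cite{hig} that $\Gamma/[R,R]$ is torsion free. This case can
also be assembled from classical facts, namely the universal property of the
relation module \cite{gru} and Dunwoody's description \cite{dun} of groups of
cohomological dimension one over a ring. We will need the case of free
products in the last section.

The first application is Theorem \ref{prime} in Section 4. It says that if all
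relators in a presentation are $p$th powers then every subgroup which
misses the subgroup generated by the torsion is free. No asphericity or small
cancellation hypothesis is required. In Section 5 we return to one relator
groups and settle Moldavanskii's problem in Theorem \ref{mold}. We then
strengthen this in Theorem \ref{fg}: a subgroup whose intersection with $N$ is
finitely generated is either free or contained in $N$.

If the relators are proper powers whose exponents have no common prime factor
then the conclusion can fail, as we show by an example. Nevertheless in
Section 6 we prove it for arbitrary exponents when the roots of the
relators form a reducible presentation (Theorem \ref{red}), which covers all
finite staggered presentations (Corollary \ref{stag}). For this we remove one
relator at a time, changing the prime as we go, and use results of Brodskii
and Howie on locally indicable groups.

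\section{Lifting subgroups}
We write $\ncl{U}$ for the normal closure of $U$, and ${\rm Tor}(G)$ for the
subgroup of $G$ generated by its elements of finite order.
The trivial group counts as a free group and all actions on graphs are
without inversions.
\begin{defn}
Given a surjective homomorphism $\pi:E\rightarrow Q$, we say that a subgroup
$H$ of $Q$ {\bf lifts} to $E$ if there is a homomorphism
$\sigma:H\rightarrow E$ with $\pi\sigma(h)=h$ for all $h\in H$.
\end{defn}
\begin{lem} \label{lift}
(i) If $H\leq E$ meets $\ker\pi$ trivially then $\pi(H)$ is isomorphic to $H$
and lifts to $E$.\\
(ii) Every free subgroup of $Q$ lifts to $E$. If $H$ lifts to $E$ then so do
its subgroups and its conjugates in $Q$.\\
(iii) Suppose that $\pi$ factors as $E\rightarrow E'\rightarrow Q$. Then a
subgroup of $Q$ which lifts to $E$ also lifts to $E'$.
\end{lem}
\begin{proof}
In (i) we take the inverse of the restriction of $\pi$ to $H$. In (ii) we
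respectively choose preimages of a free basis, restrict $\sigma$, and
conjugate $\sigma$ by an element of $E$. In (iii) we follow $\sigma$ by the map
from $E$ to $E'$.
\end{proof}
We will use (iii) with the following choice of $E'$. If $R$ is a normal
subgroup of a group $\Gamma$ and $p$ is a prime then we let
\[R^*=R^p[R,R]\]
be the subgroup generated by all $p$th powers and commutators of elements of
$R$. This is also normal in $\Gamma$, and it lies in the kernel of every
homomorphism from $R$ to a vector space over the field $k=\Z/p\Z$.

\section{Derivations and trees}
Our source of trees is the almost stability theorem. If a group $H$ acts on a
set $\mathcal E$ then it acts on the functions $f$ from $\mathcal E$ to any
non empty set by $(hf)(e)=f(h^{-1}e)$. Two such functions are said to be almost
equal if they differ at only finitely many points.
\begin{thm} \label{ast} (\cite{dd} Theorem III.8.5)
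Suppose that $H$ acts on $\mathcal E$ with finite stabilisers and that $V$ is an
almost equality class of functions on $\mathcal E$ which is preserved by $H$.
Then the $H$-set $V$ is the vertex set of a tree on which $H$ acts with
finite edge stabilisers.
\end{thm}
Let $k\mathcal E$ be the $H$-module of finitely supported functions from
$\mathcal E$ to $k$. Recall that a map $\delta$ from $H$ to an $H$-module is
a derivation if $\delta(gh)=\delta(g)+g\delta(h)$ for all $g,h\in H$. The next
statement is a standard consequence of Theorem \ref{ast} (see Chapter IV of
\cite{dd}) and we include the short deduction.
\begin{co} \label{der}
Suppose that $H$ acts freely on $\mathcal E$ and
$\delta:H\rightarrow k\mathcal E$ is a derivation. Then $H$ acts on a tree with
finite edge stabilisers such that every vertex stabiliser has the form
\[H_x=\{h\in H:\delta(h)+hx=x\}\mbox{ for some }x\in k\mathcal E.\]
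\end{co}
\begin{proof}
Let $\mathcal E_0$ contain one point from each orbit. As the action is free, we
can define $f:\mathcal E\rightarrow k$ by $f(he)=-\delta(h)(he)$ for $h\in H$
and $e\in\mathcal E_0$. For $g\in H$ we have
$g\delta(g^{-1}h)=\delta(h)-\delta(g)$, so
\[(gf)(he)=-\delta(g^{-1}h)(g^{-1}he)=-\big(\delta(h)-\delta(g)\big)(he)
=f(he)+\delta(g)(he).\]
Hence $gf=f+\delta(g)$, which means that the almost equality class
$f+k\mathcal E$ is preserved by $H$. The stabiliser of $f+x$ is $H_x$, so
Theorem \ref{ast} gives the result.
\end{proof}
We can now prove the theorem on which the rest of the paper depends.
\begin{thm} \label{tree}
Let $\Gamma$ be the free product of a free group $F$ and a (possibly empty)
family of groups $A_i$. Let $R$ be any normal subgroup of $\Gamma$, let
$\overline{A}_i$ be the image of $A_i$ in $Q=\Gamma/R$ and let $p$ be a prime.
Suppose that $H\leq Q$ lifts to $\Gamma/R^*$.

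Then $H$ acts on a tree with finite edge stabilisers, in such a way that every
vertex stabiliser has a subgroup of finite index prime to $p$ which is either
trivial or conjugate in $Q$ into some $\overline{A}_i$.
\end{thm}
\begin{proof}
We regard $\Gamma$ as the fundamental group of a graph of groups with trivial
edge groups. This has a central vertex carrying the trivial group, a loop at
this vertex for each element in a basis of $F$, and for each $i$ an edge
joining it to a vertex carrying $A_i$. Let $T$ be the Bass-Serre tree, with its
edges oriented $\Gamma$-invariantly, and fix a vertex $\tilde v$ of $T$.

The group $Q$ acts on the quotient graph $Y=R\backslash T$, whose sets of
vertices and edges we call $\mathcal V$ and $\mathcal E$. The stabiliser in $Q$
of a vertex or edge of $Y$ is the image of the stabiliser in $\Gamma$ of a
vertex or edge above it. Thus $Q$ acts freely on $\mathcal E$ and
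each vertex stabiliser is trivial or a conjugate of some $\overline{A}_i$.
Let $v\in\mathcal V$ be the image of $\tilde v$ and let
$\partial:k\mathcal E\rightarrow k\mathcal V$ be the boundary map, which is
$Q$-equivariant.

Given $g\in\Gamma$, we take the path in $T$ from $\tilde v$ to $g\tilde v$,
regard it as a 1-chain with coefficients in $k$ and let
$d(g)\in k\mathcal E$ be its image in $Y$. A 1-chain in a tree is determined by
its boundary, so for all $g,h\in\Gamma$ we have
\[d(gh)=d(g)+g\,d(h)\qquad\mbox{and}\qquad\partial d(g)=gv-v.\]
Since $R$ acts trivially on $Y$, the restriction of $d$ to $R$ is a
homomorphism to the vector space $k\mathcal E$ and so it vanishes on $R^*$.
Consequently $d(gs)=d(g)$ for $s\in R^*$, meaning that $d$ is well defined on
$\Gamma/R^*$. On composing $d$ with a lift $\sigma:H\rightarrow\Gamma/R^*$, we
obtain a derivation $\delta:H\rightarrow k\mathcal E$ such that
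$\partial\delta(h)=hv-v$ for all $h\in H$.

As $H$ is a subgroup of $Q$, it acts freely on $\mathcal E$ and so Corollary
\ref{der} provides a tree. It remains to examine a vertex stabiliser $H_x$.
On applying $\partial$ to the equation $\delta(h)+hx=x$, we find that
$H_x$ fixes the 0-chain
\[y=v+\partial x\in k\mathcal V.\]
Therefore the support of $y$ is a finite union of finite $H_x$-orbits, on each
of which $y$ is constant. But the coefficients of $y$ add up to $1\in k$, so
one of these orbits has size prime to $p$. The stabiliser in $H_x$ of a
vertex in this orbit is the required subgroup.
\end{proof}
If $H$ is torsion free then the edge stabilisers in Theorem \ref{tree} are
trivial. In this case Bass-Serre theory \cite{ser} expresses $H$ as the free
product of a free group and one vertex stabiliser from each orbit of vertices.

\section{Relators with a common prime exponent}
We first apply Theorem \ref{tree} when $\Gamma$ is a free group. The
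presentations in this section are allowed to be infinite.
\begin{thm} \label{prime}
Let $G=\langle X\,|\,u_j^p\ (j\in J)\rangle$, where $p$ is a prime and the
$u_j$ are any words in $X$. Let $M$ be the normal closure in $G$ of the $u_j$
and let $H\leq G$.\\
(i) If $H\cap M$ is trivial then $H$ acts on a tree with all vertex
stabilisers finite of order prime to $p$.\\
(ii) If $H\cap{\rm Tor}(G)$ is trivial then $H$ is free.
\end{thm}
\begin{proof}
Let $F$ be free on $X$ and let $R$ be the normal closure of the $u_j$ in $F$,
so that $G/M=F/R$. Each relator $u_j^p$ lies in $R^*$, thus the map from $G$ to
$G/M$ factors through $F/R^*$. By Lemma \ref{lift} (i) and (iii), if $H\cap M$
is trivial then $H$ is isomorphic to a subgroup of $F/R$ that lifts to
$F/R^*$. We now obtain (i) from Theorem \ref{tree} with no factors $A_i$.

For (ii), each $u_j$ has finite order in $G$ so $M\leq{\rm Tor}(G)$ and (i)
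applies. Moreover $H$ is torsion free, so it acts freely on a tree and is
therefore free.
\end{proof}
The same argument in a free product gives a result of Kurosh type.
\begin{co} \label{kur}
Let $G$ be the quotient of a free product of groups $A_i$ by relators
$u_j^p$, and let $M$ be the normal closure of the $u_j$ in $G$. Then a torsion
free subgroup of $G$ meeting $M$ trivially is a free product of a free group
and of groups which each have a finite index subgroup embedding in
the image of some $A_i$ in $G/M$.
\end{co}
\begin{proof}
Let $\Gamma$ be the free product and $R$ the normal closure of the $u_j$ in
$\Gamma$. Again our subgroup is isomorphic to a subgroup of $G/M=\Gamma/R$ that
lifts to $\Gamma/R^*$, so we use Theorem \ref{tree} and the remark after it.
\end{proof}
One might hope that in Theorem \ref{prime} (ii) it is enough for each relator
to be a proper power. The pair of relators $r^2,r^3$ shows that this is too
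optimistic, though here the root $r$ has become trivial. In fact the statement
fails even when each root has exactly the order given by its exponent.\\
\hfill\\
{\bf Example}
Take generators $a,b,s,t,u$, put $r=[a,b]$ and let $G$ have the relators
\[s^2,\ u^2,\ (su)^2,\ (st)^2,\ t^3,\quad
(sr)^2,\ (ur)^2,\ (sur)^2,\ (str)^2,\ (tr)^3.\]
These say that each of $s,u,su,st$ conjugates $r$ to its inverse. As $s$ and
$u$ both invert $r$, their product also commutes with $r$ and so $r^2=1$.
Similarly $t=s(st)$ commutes with $r$, so the last relator gives $r^3=1$.
Hence $r=1$ and $G=\Z^2*K$, where
\[K=\langle s,t,u\,|\,s^2,u^2,(su)^2,(st)^2,t^3\rangle\]
is the amalgam of a Klein four group and the symmetric group $S_3$ over
$\langle s\rangle$. Thus all ten roots have the stated orders. But
${\rm Tor}(G)$ is the normal closure of $K$, which meets the factor $\Z^2$
trivially.

\section{One relator groups with torsion}
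Throughout this section $G=\langle X\,|\,w^n\rangle$, where $n\geq 2$ and $w$
is a non trivial element of the free group $F$ on $X$ which is not a proper
power. We put $N={\rm Tor}(G)$ and $Q=G/N$. As mentioned in the introduction,
by \cite{kms} every one relator group with torsion has this form, with
$N=\ncl{w}$ and $Q=\langle X\,|\,w\rangle$ torsion free.
\begin{thm} \label{mold}
Every subgroup of $G$ which meets $N$ trivially is free. A subgroup of $Q$
lifts to $G$ if and only if it is free.
\end{thm}
\begin{proof}
On taking a prime $p$ dividing $n$, the relator is the $p$th power of
$w^{n/p}$ and so the first statement is a case of Theorem \ref{prime} (ii).
The image of a lift meets $N$ trivially, so the second statement follows from
this and Lemma \ref{lift} (ii).
\end{proof}
In particular $G$ splits as a semidirect product $N\rtimes Q$ only when $Q$
is free. If $n$ is composite then we can manage with a smaller normal subgroup
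than $N$.
\begin{co}
Let $m<n$ be a positive divisor of $n$ and suppose that the natural map from
$G$ to $\langle X\,|\,w^m\rangle$ is injective on the subgroup $H$. Then $H$
acts on a tree with finite stabilisers, so $H$ is free if it is torsion
free.
\end{co}
\begin{proof}
Take a prime $p$ dividing $n/m$. Then $\ncl{w^{n/p}}$ is contained in
$\ncl{w^m}$, so it meets $H$ trivially and Theorem \ref{prime} (i) applies.
\end{proof}
We can also weaken the condition that the intersection is trivial.
\begin{thm} \label{fg}
Let $H$ be a subgroup of $G$ such that $H\cap N$ is finitely generated.
Then either $H$ is contained in $N$, or $H\cap N$ is trivial and $H$ is
free. Consequently any subgroup of $G$ which is not a free product of cyclic
groups meets $N$ in an infinitely generated group.
\end{thm}
\begin{proof}
Let $R$ be the normal closure of $w$ in $F$. The Cohen-Lyndon theorem \cite{cl}
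states that there are coset representatives $t_q$ for $R$ in $F$, where
$q\in Q$, such that the elements $t_qwt_q^{-1}$ are a free basis for $R$.
Every conjugate of $w$ in $F$ is conjugate in $R$ to one of these, so we
recover the result in \cite{fks} that $N$ is the free product of the cyclic
groups $C_q=t_q\langle w\rangle t_q^{-1}$ of order $n$. Moreover if $g\in G$
has image $\overline{g}\in Q$ then $gC_qg^{-1}$ is conjugate in $N$ to
$C_{\overline{g}q}$.

For a subset $S$ of $Q$, let $N(S)$ be the normal closure in $N$ of all the
$C_q$ with $q\notin S$. Then $N(\emptyset)=N$ and
$gN(S)g^{-1}=N(\overline{g}S)$. Suppose that $L=H\cap N$ is non trivial, and
say that $S$ detects $L$ if $L$ is not contained in $N(S)$. Being finitely
generated, $L$ lies in the free product of the $C_q$ over some finite set $S_0$,
and this set detects $L$. The subgroups $N(S)$ and $N(S\cap S_0)$ have the same
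intersection with this free product, so if $S$ detects $L$ then so does
$S\cap S_0$.

Hence minimal detecting sets exist and they are all non empty
subsets of $S_0$. Their union is therefore a finite non empty subset of $Q$.
As $H$ normalises $L$, this subset is preserved under left multiplication by
the image of $H$ in $Q$. Thus this image is finite, so it is trivial because
$Q$ is torsion free, and we have $H\leq N$.

If instead $L$ is trivial then $H$ is free by Theorem \ref{mold}. The final
statement holds because subgroups of $N$ are free products of cyclic groups, by
the Kurosh subgroup theorem.
\end{proof}

\section{Reducible presentations with arbitrary exponents}
We now look for presentations where no common prime is needed. The following
is a form of Howie's notion of a reducible presentation from \cite{how82}, in
which we build in the absence of proper powers.

Let $F_i$ be the free group on $x_1,\ldots ,x_i$. Suppose that we have a subset
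$J$ of $\{1,\ldots ,l\}$ and a word $w_j\in F_j$ for each $j\in J$. For
$0\leq i\leq l$ we let $R_i$ be the normal closure in $F_i$ of those
$w_j$ with $j\leq i$, and we put $Q_i=F_i/R_i$.
\begin{defn}
The presentation $\langle x_1,\ldots ,x_l\,|\,w_j\ (j\in J)\rangle$ is
{\bf reducible} if for each $j\in J$ the image of $w_j$ in
$Q_{j-1}*\langle x_j\rangle$ is neither conjugate into $Q_{j-1}$ nor a proper
power.
\end{defn}
A group is locally indicable if each of its non trivial finitely generated
subgroups maps onto $\Z$. Such groups are torsion free and the class is closed
under free products. We need the following results on adding one generator and
one relator. Part (i) is in \cite{bro} and \cite{how81}, part (ii) is in
\cite{how82} and part (iii) is the identity theorem of \cite{how84}. (If $w$
is conjugate to $x^{\pm 1}$ then all three are clear.)
\begin{thm} \label{how}
Let $A$ be locally indicable and suppose that $w\in A*\langle x\rangle$ is
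neither conjugate into $A$ nor a proper power. Put $W=\ncl{w}$ and
$Q=(A*\langle x\rangle)/W$. Then\\
(i) The natural map from $A$ to $Q$ is injective.\\
(ii) $Q$ is locally indicable.\\
(iii) $W/[W,W]$ is a free $\Z Q$-module with basis the image of $w$.
\end{thm}
\begin{co} \label{mod}
In a reducible presentation each $Q_i$ is locally indicable, $Q_{i-1}$ embeds
naturally in $Q_i$, and $R_i/[R_i,R_i]$ is a free $\Z Q_i$-module with basis
the images of the $w_j$ for $j\leq i$.
\end{co}
\begin{proof}
We use induction on $i$. The first two claims follow from Theorem \ref{how} if
$i\in J$, and otherwise from $Q_i=Q_{i-1}*\langle x_i\rangle$.

The module $R_i/[R_i,R_i]$ is generated by the $w_j$, so suppose that
$\sum\lambda_jw_j=0$ in this module, where $\lambda_j\in\Z Q_i$. If $i\in J$
then the map from $F_i$ to $Q_{i-1}*\langle x_i\rangle$ kills every $w_j$ with
$j<i$ and takes $R_i$ onto $\ncl{w_i}$, so $\lambda_i=0$ by Theorem \ref{how}
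(iii). Now $R_i/[R_i,R_i]$ is the group of integral 1-cycles in the Cayley
graph of $Q_i$. On deleting the edges labelled $x_i$ we are left with disjoint
copies of the Cayley graph of $Q_{i-1}$, one for each coset. Thus by induction
the cycles $qw_j$ for $q\in Q_i$ and $j<i$ are linearly independent, so the
other $\lambda_j$ are zero as well.
\end{proof}
Now choose any integers $n_j\geq 2$ for $j\in J$. We let $E_i$ be the quotient
of $F_i/[R_i,R_i]$ by the normal closure of the elements $w_j^{n_j}$ for
$j\leq i$. By Corollary \ref{mod} we have an extension
\[1\rightarrow L_i\rightarrow E_i\rightarrow Q_i\rightarrow 1,
\qquad\mbox{where}\quad
L_i=\bigoplus_{j\in J,\ j\leq i}(\Z/n_j\Z)[Q_i]\,w_j.\]
\begin{prop} \label{ind}
Given a reducible presentation, every subgroup of $Q_i$ which lifts to $E_i$ is
free.
\end{prop}
\begin{proof}
This holds for the trivial group $Q_0$, so take $i\geq 1$ and assume it for
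$i-1$. We write $A$ for the subgroup $Q_{i-1}$ of $Q_i$.

We first claim that a subgroup of $A$ which lifts to $E_i$ also lifts to
$E_{i-1}$, and so is free. Let $E'$ be the preimage of $A$ in $E_i$, which
contains the image of any such lift. The inclusion of $F_{i-1}$ in $F_i$
induces a homomorphism from $E_{i-1}$ to $E'$. This takes $L_{i-1}$
isomorphically onto the span of the elements $qw_j$ of $L_i$ with $q\in A$ and
$j<i$. Let $L'$ be the span of all the other elements $qw_j$, so that
$L_i=L_{i-1}\oplus L'$ as $A$-modules. The conjugation action of $E'$ on $L_i$
factors through $A$, so $L'$ is normal in $E'$. The composite
$E_{i-1}\rightarrow E'\rightarrow E'/L'$ restricts to an isomorphism from
$L_{i-1}$ to $L_i/L'$ and induces the identity on the quotient $A$, thus it is
an isomorphism. The claim now follows from Lemma \ref{lift} (iii).

Next let $H$ be any subgroup of $Q_i$ which lifts to $E_i$. Put
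$\Gamma=A*\langle x_i\rangle$ and let $W$ be the kernel of the map from
$\Gamma$ to $Q_i$. If $i\in J$ we choose a prime $p$ dividing $n_i$. Otherwise
$W$ is trivial and we let $p$ be any prime. The natural map from $F_i$ to
$\Gamma$ sends $[R_i,R_i]$ into $[W,W]$, kills $w_j$ for $j<i$, and if $i\in J$
it sends $w_i^{n_i}$ to a $p$th power of an element of $W$. Hence the map from
$E_i$ to $Q_i$ factors through $\Gamma/W^*$, so $H$ lifts to this group too.

As $Q_i$ is torsion free, Theorem \ref{tree} (with $F=\langle x_i\rangle$ and
the single factor $A$) tells us that $H$ is a free product of a free group and
of subgroups $K$, each having a finite index subgroup $K_0$ that is conjugate
in $Q_i$ into $A$. This conjugate of $K_0$ lifts to $E_i$ by Lemma \ref{lift}
(ii), so it is free by our claim. But a torsion free group with a free
subgroup of finite index is itself free, by Stallings \cite{sta} when it is
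finitely generated and by Swan \cite{swa} in general. Thus each $K$ is free
and so is $H$.
\end{proof}
\begin{thm} \label{red}
Suppose that $\langle x_1,\ldots ,x_l\,|\,w_j\ (j\in J)\rangle$ is reducible and
let
\[G=\langle x_1,\ldots ,x_l\,|\,w_j^{n_j}\ (j\in J)\rangle\]
for any integers $n_j\geq 2$. Then every subgroup of $G$ which meets
${\rm Tor}(G)$ trivially is free.
\end{thm}
\begin{proof}
The kernel of the map from $G$ to $Q_l$ is generated by conjugates of the
$w_j$, which have finite order, and $Q_l$ is torsion free. Thus this kernel is
${\rm Tor}(G)$. As the map factors through $E_l$, Lemma \ref{lift} shows that our
subgroup is isomorphic to a subgroup of $Q_l$ which lifts to $E_l$, so it is
free by Proposition \ref{ind}.
\end{proof}
A presentation $\langle x_1,\ldots ,x_l\,|\,r_1,\ldots ,r_m\rangle$ with non
trivial cyclically reduced relators is called staggered if both the least and
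the greatest index of a generator appearing in $r_s$ are strictly increasing
functions of $s$.
\begin{co} \label{stag}
If $G$ has a finite staggered presentation in which every relator is a proper
power then every subgroup of $G$ which meets ${\rm Tor}(G)$ trivially is free.
\end{co}
\begin{proof}
We write the relators as $w_j^{n_j}$ with $n_j\geq 2$, where $w_j$ is not a
proper power in the free group and $j$ is the greatest index of a generator
appearing in $w_j$. The $w_j$ again form a staggered presentation, and by
Theorem \ref{red} it is enough to check that this is reducible.

Let $a$ be the least index of a generator in $w_j$. If $a=j$ then
$w_j=x_j^{\pm 1}$ and the condition holds. Otherwise we use the
Freiheitssatz for staggered presentations (\cite{ls} Section II.5): a
consequence of the relators which involves only an interval of the generators
is a consequence of those relators that involve only this interval. Every
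earlier relator contains a generator of index less than $a$, so
$x_a,\ldots ,x_{j-1}$ freely generate a subgroup $B$ of $Q_{j-1}$.
After a cyclic permutation, $w_j$ is a cyclically reduced element of
$B*\langle x_j\rangle$ with at least two syllables, so the same is true in
$Q_{j-1}*\langle x_j\rangle$. Therefore it is not conjugate into $Q_{j-1}$.
Moreover any root of it in $Q_{j-1}*\langle x_j\rangle$ is an initial segment
of its sequence of syllables, so lies in the free group
$B*\langle x_j\rangle$, where $w_j$ is not a proper power.
\end{proof}
We finish by showing that Proposition \ref{ind} uses more about reducible
presentations than the freeness of the relation module.\\
\hfill\\
{\bf Example}
Start with the aspherical presentation $\langle a,b,t\,|\,c,t\rangle$ of $\Z^2$,
where $c=[a,b]$. As $(2,3)$ is a primitive vector in $\Z^2$, the free group
$\langle c,t\rangle$ has a basis $r,s$ in which $c$ is equal to $r^2s^3$ modulo
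commutators. The presentation $\langle a,b,t\,|\,r,s\rangle$ differs from the
first by Nielsen moves on the relators, so it is also an aspherical
presentation $F/R$ of $\Z^2$. But $c$ is trivial in the quotient of $F/[R,R]$
by $\ncl{r^2,s^3}$, so the whole of $\Z^2$ lifts to this quotient. We do not
know whether Theorem \ref{red} itself holds for all aspherical presentations.

\begin{thebibliography}{99}

\bibitem{bro} S.\,D.\,Brodskii, {\it Equations over groups, and groups with one
defining relation}, Siberian Math. J. {\bf 25} (1984) 235--251.

\bibitem{cl} D.\,E.\,Cohen and R.\,C.\,Lyndon, {\it Free bases for normal
subgroups of free groups}, Trans. Amer. Math. Soc. {\bf 108} (1963) 526--537.

\bibitem{dd} W.\,Dicks and M.\,J.\,Dunwoody, {\it Groups acting on graphs},
Cambridge Studies in Advanced Mathematics 17, Cambridge University Press, 1989.

\bibitem{dun} M.\,J.\,Dunwoody, {\it Accessibility and groups of cohomological
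dimension one}, Proc. London Math. Soc. {\bf 38} (1979) 193--215.

\bibitem{fks} J.\,Fischer, A.\,Karrass and D.\,Solitar, {\it On one-relator
groups having elements of finite order}, Proc. Amer. Math. Soc. {\bf 33}
(1972) 297--301.

\bibitem{fox} R.\,H.\,Fox, {\it Free differential calculus I}, Ann. of Math.
{\bf 57} (1953) 547--560.

\bibitem{gru} K.\,W.\,Gruenberg, {\it Cohomological topics in group theory},
Lecture Notes in Mathematics 143, Springer, 1970.

\bibitem{hig} G.\,Higman, {\it Finite groups having isomorphic images in every
finite group of which they are homomorphic images}, Quart. J. Math. Oxford
{\bf 6} (1955) 250--254.

\bibitem{how81} J.\,Howie, {\it On pairs of 2-complexes and systems of equations
over groups}, J. Reine Angew. Math. {\bf 324} (1981) 165--174.

\bibitem{how82} J.\,Howie, {\it On locally indicable groups}, Math. Z.
{\bf 180} (1982) 445--461.

\bibitem{how84} J.\,Howie, {\it Cohomology of one-relator products of locally
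indicable groups}, J. London Math. Soc. {\bf 30} (1984) 419--430.

\bibitem{kms} A.\,Karrass, W.\,Magnus and D.\,Solitar, {\it Elements of finite
order in groups with a single defining relation}, Comm. Pure Appl. Math.
{\bf 13} (1960) 57--66.

\bibitem{kou} E.\,I.\,Khukhro and V.\,D.\,Mazurov (editors), {\it Unsolved
problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{kl} D.\,Kielak and M.\,Linton, {\it Virtually free-by-cyclic groups},
Geom. Funct. Anal. {\bf 34} (2024) 1580--1608.

\bibitem{lw} L.\,Louder and H.\,Wilton, {\it One-relator groups with torsion are
coherent}, Math. Res. Lett. {\bf 27} (2020) 1499--1511.

\bibitem{ls} R.\,C.\,Lyndon and P.\,E.\,Schupp, {\it Combinatorial group
theory}, Springer, 1977.

\bibitem{new} B.\,B.\,Newman, {\it Some results on one-relator groups}, Bull.
Amer. Math. Soc. {\bf 74} (1968) 568--571.

\bibitem{ser} J.-P.\,Serre, {\it Trees}, Springer, 1980.

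\bibitem{sta} J.\,R.\,Stallings, {\it On torsion-free groups with infinitely
many ends}, Ann. of Math. {\bf 88} (1968) 312--334.

\bibitem{swa} R.\,G.\,Swan, {\it Groups of cohomological dimension one},
J. Algebra {\bf 12} (1969) 585--610.

\bibitem{wis} D.\,T.\,Wise, {\it The structure of groups with a quasiconvex
hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
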